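\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Bad and exact approximation for arbitrary functions]{Bad and exact approximation of matrices with respect to arbitrary functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

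\begin{abstract}
Schleischitz found the Hausdorff and packing dimension of the set of $\Phi$-badly approximable $m\times n$ matrices under a regularity assumption on $\Phi$. We remove that assumption. For every function $\Phi(t)=O(t^{-n/m})$, this set has packing dimension $mn$ and the same Hausdorff dimension as the set of all $\Phi$-approximable matrices. For every function $\Phi(t)=o(t^{-n/m})$ the same holds for the smaller set of exactly $\Phi$-approximable matrices, and then the Hausdorff $s$-measures agree as well for all $s<mn$. This decides for which $\Phi$ his conjecture on exact approximation is true. Neither growth condition can be relaxed. In the case of full dimension we use the circle method to steer bounded orbits of lattices towards an arbitrary, not too sparse, set of heights.
\end{abstract}

\maketitle

{\footnotesize Math Subject Classification 2020: 11J83, 11J13, 11P55, 37A44}

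\section{Introduction: Approximation by irregular functions}

Fix integers $m,n\ge1$ and put $d=m+n$. Vectors and matrices carry the maximum norm. For $\Phi:\N\to(0,\infty)$, write $W(\Phi)$ for the set of $A\in\R^{m\times n}$ for which
\[
\|Aq+p\|\le\Phi(\|q\|)
\]
has infinitely many solutions $(p,q)\in\Z^m\times(\Z^n\setminus\{0\})$. We call $\|q\|$ the height of $(p,q)$. We study the subsets
\[
Bad(\Phi)=W(\Phi)\setminus\bigcap_{c>1}W(\Phi/c)\quad\supseteq\quad Exact(\Phi)=W(\Phi)\setminus\bigcup_{c>1}W(\Phi/c).
\]
Let $\tau=\liminf_{t\to\infty}-\log\Phi(t)/\log t$. The main theorem of Schleischitz~\cite{sch}, which extends work of Koivusalo, Levesley, Ward and Zhang~\cite{klwz} on power functions, states that
\begin{equation}\label{eq:old}
\dim_H Bad(\Phi)=m(n-1)+\frac{m+n}{1+\tau},\qquad \dim_P Bad(\Phi)=mn.
\end{equation}
It assumes $\Phi(t)\le t^{-n/m}$, and that $\Phi$ either decreases or satisfies
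\begin{equation}\label{eq:C1}\tag{C1}
\Phi(t')\asymp\Phi(t)\qquad\text{whenever } t\le t'\le 2t.
\end{equation}
The same paper proposes the following, with no regularity assumption.

\begin{conjecture}[\cite{sch}]\label{conj}
If $\Phi(t)=o(t^{-n/m})$, then $\dim_H Exact(\Phi)=m(n-1)+\frac{m+n}{1+\tau}$.
\end{conjecture}

For decreasing $\Phi$, this was proved for $m=n=1$ by Bugeaud~\cite{bug} and Bugeaud and Moreira~\cite{bm}, and for $n=1$ by Bandi and de Saxc\'e~\cite{bds}. Recently He, Li and Wang~\cite{hlw} obtained it for all $m,n$, and with an inhomogeneous shift, when $\Phi$ decreases and $\tau>n/m$. Hausdorff measures for $m=n=1$ are treated in~\cite{ttww}. Much less is known without monotonicity. For $m=n=1$, the paper~\cite{bm} allows a one-sided regularity condition in its place. For general $\Phi$ with large $\tau$, it is shown in~\cite{sch} that $\dim_H Exact(\Phi)\ge m(n-1)$ and $\dim_P Exact(\Phi)=mn$. As noted there, the general problem was open already for $m=n=1$.

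For irregular $\Phi$ the relevant exponent is not $\tau$ but
\[
\eta=\eta(\Phi)=\inf\Big\{s>0:\ \sum_{t\ge1}t^{d-1}\Big(\frac{\Phi(t)}{t}\Big)^{s}<\infty\Big\}.
\]
Indeed $\dim_H W(\Phi)=m(n-1)+\min\{\eta,m\}$ by Rynne~\cite{ryn}. If $\Phi(t)=O(t^{-n/m})$, then $\eta\le d/(1+\tau)\le m$. The first inequality is an equality if $\Phi$ decreases or satisfies \eqref{eq:C1}, because then $\Phi\gg\Phi(t)$ on $[t/2,t]$. It can be strict. If $\tau>n/m$, and $\Phi(t)$ equals $t^{-\tau}$ on the powers of $2$ and $e^{-t}$ elsewhere, then $\eta=(d-1)/(1+\tau)$. So Conjecture~\ref{conj} fails as stated, and the question is whether $Bad(\Phi)$ and $Exact(\Phi)$ are always as large as $W(\Phi)$.

\section{New results}

We show that they are. Write $\cH^s$ and $\cH^f$ for the Hausdorff measures with exponent $s$ and with dimension function $f$.

\begin{theorem}\label{thm1}
Let $\Phi:\N\to(0,\infty)$ be any function.
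\begin{itemize}
\item[(a)] If $\Phi(t)=O(t^{-n/m})$, then
\[
\dim_H Bad(\Phi)=\dim_H W(\Phi)=m(n-1)+\eta,\qquad \dim_P Bad(\Phi)=mn.
\]
\item[(b)] If $\Phi(t)=o(t^{-n/m})$, or if $\eta<m$, then
\[
\dim_H Exact(\Phi)=\dim_H W(\Phi)=m(n-1)+\eta,\qquad \dim_P Exact(\Phi)=mn,
\]
and $\cH^s(Exact(\Phi))=\cH^s(W(\Phi))$ for every $0\le s<mn$.
\end{itemize}
\end{theorem}

Claim (a) contains \eqref{eq:old}. By (b), Conjecture~\ref{conj} holds precisely when $\eta=d/(1+\tau)$. This covers all $\Phi$ in the conjecture that decrease or satisfy \eqref{eq:C1}, including the boundary case $\tau=n/m$ excluded in~\cite{hlw}. Unlike~\cite{hlw}, we consider only the homogeneous problem.

Both growth conditions are sharp. If $\Phi$ decreases and $t^{n/m}\Phi(t)$ is unbounded, then $Bad(\Phi)$ is empty by Dirichlet's Theorem. If $\Phi(t)=ct^{-n/m}$, with $c>0$ however small, then $Exact(\Phi)$ lies in the complement of $W(\Phi/2)$, whose Hausdorff dimension is less than $mn$, see~\cite{sim}.

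The cases $\eta<m$ and $\eta=m$ need different methods, and in each we prove more. For bounded $\Phi$ define, as in Catlin's conjecture,
\[
\psi(t)=\max_{j\ge1}\frac{\Phi(jt)}{j}.
\]
If $m=n=1$, let $\omega$ be Euler's function $\varphi$ and let $L(t)=\log\log(t+16)$. Otherwise let $\omega(t)=t^{d-1}$ and $L(t)=1$. In both cases $\omega(t)\le t^{d-1}\ll\omega(t)L(t)$.

\begin{theorem}\label{thm2}
Assume $\sum_t t^{n-1}\Phi(t)^mL(t)^2<\infty$. Let $f(r)=r^{m(n-1)}f_0(r)$, where $f_0$ is continuous and non-decreasing, $f_0(0)=0$, and $f_0(r)/r^m$ is non-increasing and tends to infinity as $r\to0$. Then
\[
\cH^f(Exact(\Phi))=\cH^f(W(\Phi))=
\begin{cases}0&\text{if }\sum_t\omega(t)f_0(\psi(t)/t)<\infty,\\ \infty&\text{otherwise.}\end{cases}
\]
Moreover $\cH^{m(n-1)}(Exact(\Phi))=\infty$ and $\dim_P Exact(\Phi)=mn$.
\end{theorem}

For $mn>1$ the hypothesis just says that $W(\Phi)$ is a Lebesgue null set. We do not know whether that would suffice for $m=n=1$.

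\begin{theorem}\label{thm3}
Let $\Psi:\N\to(0,\infty)$ satisfy $\Psi(t)\le t^{-n/m}$ and $\eta(\Psi)=m$. For every $\eps>0$ there are $\kappa>0$ and a set of Hausdorff dimension at least $mn-\eps$ whose elements $A$ have the following properties.
\begin{itemize}
\item There are primitive integer vectors $v_k=(p_k,q_k)$ of heights $t_k\to\infty$ with
\[
\Big|\frac{\|Aq_k+p_k\|}{\Psi(t_k)}-1\Big|\le n\,t_k\Psi(t_k)^{m/n},\qquad k\ge1.
\]
\item Every integer vector $(p,q)$ with $q\neq0$ that is not a multiple of some $v_k$ satisfies $\|Aq+p\|\ge\kappa\|q\|^{-n/m}$.
\end{itemize}
\end{theorem}

Theorem~\ref{thm2} is proved by an overlap estimate, similar in spirit to the averaging in~\cite{hlw}, and a variant of the mass transference argument of Beresnevich and Velani~\cite{mtp}.

Theorem~\ref{thm3} is the main step. As in~\cite{sch,bds}, the orbit of the lattice attached to $A$ stays bounded except for rare excursions into the cusp. Those papers control $t_k$ only approximately, which is useless when $\Psi$ is irregular. We must place $t_k$ in a given set of which we know only that it has $Q^{1-o(1)}$ elements in some intervals $[Q,2Q]$. For $m=n=1$ this asks for fractions with bounded partial quotients and denominators in that set, a problem of Zaremba type. We adapt the circle method approach of Bourgain and Kontorovich~\cite{bk}, for which a power saving was obtained by Magee, Oh and Winter~\cite{mow}. See~\cite{shk,zha} for recent work on Zaremba's conjecture itself. We use none of these results, since we need all dimensions and must also prescribe the initial part of the orbit.

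\section{Primitive vectors, lattices and bounded orbits}

Implied constants depend on $m,n$ and on the parameters indicated. Lebesgue measure is denoted by $\lambda$.

\subsection{Primitive vectors}
Define $W'(\psi)$ like $W(\psi)$, but counting only primitive $(p,q)$. Let $\cR$ be the set of $A$ with $Aq+p=0$ for some integer vector with $q\ne0$. It is a countable union of affine spaces of dimension $m(n-1)$. For bounded $\Phi$ and any $c>0$,
\begin{equation}\label{eq:prim}
W'(\psi/c)\subseteq W(\Phi/c)\subseteq W'(\psi/c)\cup\cR.
\end{equation}
Indeed, a primitive vector is a solution for $\psi/c$ if and only if one of its multiples is a solution for $\Phi/c$. If $A\notin\cR$, only finitely many of these multiples can be solutions.

The first claim below is~\cite[Theorem~2]{bv} for $mn>1$, and the Duffin--Schaeffer conjecture, proved in~\cite{kmay}, for $mn=1$. The second is~\cite[Lemma~9]{bv}.

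\begin{theorem}\label{leb}
\emph{(i)} If $\theta:\N\to[0,\infty)$ and $\sum_t\omega(t)(\theta(t)/t)^m=\infty$, then almost every matrix lies in $W'(\theta)$.

\emph{(ii)} Let $E(q,\delta)$ be the set of $A$ with $\|Aq+p\|\le\delta$ for some $p$ such that $(p,q)$ is primitive. If $q'\ne\pm q$ and $0<\delta,\delta'<1/2$, then $E(q,\delta)\cap E(q',\delta')$ has measure $\ll(\delta\delta')^m$ in the unit cube.
\end{theorem}

\subsection{Lattices}
Let $G=\SL_d(\R)$, $\Gamma=\SL_d(\Z)$ and $\Gamma_r=\SL_d(\Z/r\Z)$, and let $\Gamma(r)$ be the kernel of $\Gamma\to\Gamma_r$. Let $\cK(\kappa)$ be the compact set of unimodular lattices with no nonzero vector of norm less than $\kappa$. A family of lattices is \emph{bounded} if it lies in some $\cK(\kappa)$. Put
\[
g_X=\diag(X^{n/m}I_m,X^{-1}I_n),\qquad u_B=\begin{pmatrix}I_m&B\\0&I_n\end{pmatrix},\qquad\text{so that}\quad g_Xu_B=u_{X^{d/m}B}\,g_X .
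\]
Conjugation by $g_X$, $X\ge1$, keeps bounded sets of lower block triangular matrices bounded. Fix $\eps_0>0$, small in terms of $d$, and let
\[
\cO=\{h\in G:\|h^{\pm1}-I\|\le\eps_0\},\qquad \cI=[-\eps_0,\eps_0]^{m\times n}.
\]
We use two standard facts.
\begin{itemize}
\item[(E)] As $Z\to\infty$, the sets $g_Zu_{\cI}\Lambda$ equidistribute in $G/\Gamma$, uniformly for $\Lambda$ in a compact set~\cite[Proposition~2.2.1]{km}.
\item[(M)] There is $\sigma=\sigma(d)>0$ such that $|\langle g_Zf_1,f_2\rangle|\ll Z^{-\sigma}\|f_1\|_2\|f_2\|_2$ for all $Z\ge1$, all $r$, and all $\mathrm{SO}(d)$-invariant $f_1,f_2\in L^2(G/\Gamma(r))$ of mean zero. This is the uniform spectral gap, due to Selberg~\cite{sel} for $d=2$, and valid for all representations without invariant vectors if $d\ge3$, see~\cite{cow,chh}.
\end{itemize}

The next lemma uses the Cantor construction of Kleinbock and Margulis~\cite{km}.

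\begin{lemma}\label{piece}
Let $\Omega$ be a compact set of lattices and $0<\eps<1$. There is $\kappa>0$ such that, for all large $X$ and all $\Lambda\in\Omega$, some probability measure $\mu$ on $\cI$ has the following properties.
\begin{itemize}
\item[(i)] For $\mu$-almost all $B$, we have $g_Zu_B\Lambda\in\cK(\kappa)$ for $1\le Z\le X$, and $g_Xu_B\Lambda\in\cO\Z^d$.
\item[(ii)] $\mu$ has density $\ll X^\eps$, and every ball of radius $\rho$ has mass $\ll\rho^{mn-\eps}$.
\item[(iii)] If $\Lambda=\Z^d$, define $\gamma(B)\in\Gamma$ by $g_Xu_B\gamma(B)\in\cO$. For $r\le X^{c_1}$, where $c_1=\sigma/d^2$, each value of $\gamma(B)$ modulo $r$ has probability $\ll r^\eps/|\Gamma_r|$.
\end{itemize}
The implied constants depend on $\Omega$ and $\eps$.
\end{lemma}

\begin{proof}
Let $\Omega'=\Omega\cup u_\cI\cO\Z^d$ and $\eps'=\eps\min\{1,c_1\}$. By (E) there is $c_0>0$ such that, for all large $Z$ and all $\Lambda'\in\Omega'$, a proportion at least $c_0$ of the $B\in\cI$ satisfy $g_Zu_B\Lambda'\in\cO\Z^d$. Fix a large $Z_1$ such that $b=Z_1^{d/m}$ is an integer and $c_0^{-1}\le Z_1^{\eps'}$. Put $Z_j=Z_1^j$.

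Divide $\cI$ into cubes $B_0+b^{-j}\cI$ of level $j$. Call such a cube good if $g_{Z_j}u_{B_0}\Lambda\in\Omega'$. A good cube has at least $c_0b^{mn}$ good subcubes of level $j+1$, since any subcube containing a point $B$ with $g_{Z_{j+1}}u_B\Lambda\in\cO\Z^d$ is good. Starting from $\cI$, share the mass of each cube equally among its good subcubes, down to the level $J$ with $Z_1\le X/Z_J<Z_1^2$. In each cube of that level, spread the mass uniformly over the points with $g_Xu_B\Lambda\in\cO\Z^d$. Then (i) holds. A cube of level $j$ has mass at most $(c_0b^{mn})^{-j}$. Conditioned on it, $\mu$ has density at most $c_0^{j-J-1}\le(X/Z_j)^{\eps'}$ with respect to normalised Lebesgue measure. This gives (ii).

For (iii), choose $j\le J$ so that $Z=X/Z_j$ satisfies $r^{1/c_1}\le Z\ll r^{1/c_1}$, and condition on a good cube of level $j$. Write its points as $B_0+b^{-j}B'$. If $\gamma(B)$ lies in a given class modulo $r$, then $B'$ lies in
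\[
\mathcal E=\{B'\in\cI:\ g_Zu_{B'}h\gamma_1\in\cO\Gamma(r)\},
\]
where $h$ is bounded and $\gamma_1\in\Gamma$, both independent of $B'$. Let $\mathcal P$ be a compact neighbourhood of $I$ in the lower block triangular group. Let $\mathcal B\subseteq G$ be a fixed compact left $\mathrm{SO}(d)$-invariant set containing all the sets $\mathcal Pu_\cI h$ and $g_Z\mathcal Pg_Z^{-1}\cO$. In $G/\Gamma(r)$, the image of $\mathcal Pu_{\mathcal E}h\gamma_1$ has volume $\gg\lambda(\mathcal E)$, because the projection is boundedly finite-to-one on $\mathcal B\gamma_1$. This image lies in $\mathcal B\gamma_1\Gamma(r)\cap g_Z^{-1}\mathcal B\Gamma(r)$. The total volume is $\asymp|\Gamma_r|\le r^{d^2}$, so (M) gives $\lambda(\mathcal E)\ll|\Gamma_r|^{-1}+Z^{-\sigma}\ll|\Gamma_r|^{-1}$. It remains to multiply by the density bound $Z^{\eps'}\ll r^\eps$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}

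\subsection{Shells and cores}
In this section $v=(p,q)$ denotes a primitive vector of height $t\ge1$, and constants may depend on $f$. Put $r_t=\psi(t)/t$ and $\sigma_t=t^{n-1}\psi(t)^m=t^{d-1}r_t^m$. Since $\psi(t)^m\le\sum_jj^{-m}\Phi(jt)^m$ and $\sum_{j\mid t}j^{1-d}\ll L(t)$, the hypothesis gives
\begin{equation}\label{eq:sum}
\sum_t\sigma_tL(t)<\infty.
\end{equation}
Only $O(\omega(t))$ of the slabs $\|Aq+p\|\le\psi(t)$ of height $t$ meet the unit cube. There each is covered by $O(r_t^{-m(n-1)})$ sets of diameter $r_t$. As $\cH^f(\cR)=0$, the convergence case follows from \eqref{eq:prim}.

Now assume $\sum\omega(t)f_0(r_t)=\infty$. Reducing finitely many values of $\psi$ changes no set $W'(\psi/c)$, so we may assume $\sum_{q\ne0}(2\psi(\|q\|))^m<1$. Put
\[
\rho_t^*=\min\{f_0(r_t),1/\omega(t)\}^{1/m},\qquad \delta_t=\sum_{t':\ r_{t'}\le\rho_t^*}\sigma_{t'}.
\]
Then $\sum\omega(t)(\rho_t^*)^m=\infty$, $\rho_t^*\to0$ and $r_t/\rho_t^*\to0$. Also $L(t)\delta_t\to0$. For $mn>1$ this is clear from \eqref{eq:sum}. For $mn=1$, the terms with $t'\le t^{1/4}$ contribute at most $t^{1/2}/\varphi(t)$ to $\delta_t$, and for the others we use $L(t)\ll L(t')$ and \eqref{eq:sum}.

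Let $\eps_t\in(0,1/2]$ tend to zero so slowly that $\rho_t=\eps_t^{1/m}\rho_t^*$ satisfies $\rho_t\ge r_t$ for large $t$, that $\sum\omega(t)\rho_t^m=\infty$, and that $L(t)\delta_t/\eps_t\to0$. The terms $\omega(t)\rho_t^m$ are at most $1$. So we can choose disjoint finite sets $T_i$ on which they have sum in $[1,2]$, and on which $\rho_t\ge r_t$ and $L(t)\delta_t/\eps_t\le2^{-i}$. Their union $T$ satisfies
\begin{equation}\label{eq:T}
\sum_{t\in T}\omega(t)\rho_t^m=\infty,\qquad \sum_{t\in T}t^{d-1}\rho_t^m\frac{\delta_t}{\eps_t}<\infty.
\end{equation}

Define the \emph{core} and the \emph{shell} of $v$ as the open sets
\[
C_v=\{A:\|Aq+p\|<(1-\eps_t)\psi(t)\},\qquad S_v=\{A:(1-\eps_t)\psi(t)<\|Aq+p\|<\psi(t)\}.
\]
Let $K$ be the complement of the union of all cores. It is closed, has positive measure in the unit cube, and is disjoint from $\cR$. Let $G_j$ be the union of the shells of height at least $j$. By \eqref{eq:prim},
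\begin{equation}\label{eq:inside}
K\cap\bigcap_jG_j\subseteq Exact(\Phi).
\end{equation}
We bound this set from below with two lemmas. In them $B_r$ stands for an arbitrary ball of radius $r$.

\begin{lemma}\label{local}
For each $j$, almost every $x\in K$ is the centre of arbitrarily small balls $B$ that carry a probability measure $\nu_B$ of bounded density with
\[
\nu_B(K\cap G_j\cap B)=1,\qquad \nu_B(B_r)\ll f(r)/\lambda(B).
\]
\end{lemma}

\begin{lemma}\label{step}
Let $O$ be a bounded open set and $r_0\le1$. Let $\mu$ be a measure of bounded density, concentrated on $K\cap O$, with $\mu(B_r)\le Mf(r)$ for $r\le r_0$. For any $j$ and $\xi>0$ there is a measure $\mu'$ of bounded density, with compact support in $K\cap O\cap G_j$, such that $\mu'(O)\ge\mu(O)-\xi$ and $\mu'(B_r)\le(M+\xi)f(r)$ for $r\le r_0$.
\end{lemma}

\subsection{Proof of Lemma~\ref{local}}
By \eqref{eq:T} and Theorem~\ref{leb}(i), for almost every $x$ there are infinitely many $v$ with $t\in T$ and $\|xq+p\|\le t\rho_t$. For such $v$ let $B=B(x,3\rho_t)$. Solving for the column of $A$ that corresponds to a largest entry of $q$, we find
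\[
\lambda(S_v\cap B)\ge 2V_t,\qquad\text{where } V_t=c\,\eps_tr_t^m\rho_t^{m(n-1)}\text{ and } c=c(m,n)>0.
\]
We claim that $\lambda(K\cap S_v\cap B)\ge V_t$ for almost every $x\in K$, once $t$ is large. Consider the core of $v'=(p',q')$, of height $t'$. If $q'=\pm q$, it misses $S_v$, since $\psi<1/2$.

Suppose that $r_{t'}>\rho_t$ and that $C_{v'}$ meets $B$. Then $\|xq'+p'\|\le(3n+1)\psi(t')$. By \eqref{eq:sum} and the Borel--Cantelli lemma, for almost every $x$ only finitely many $v'$ satisfy this inequality. Almost every $x\in K$ has positive distance from each core. Hence this case does not occur for large $t$.

The remaining cores meet $S_v$ within
\[
Y_q=E(q,\psi(t))\cap\bigcup_{q'\ne\pm q,\ r_{t'}\le\rho_t}E(q',\psi(t')).
\]
This periodic set has measure $\ll\psi(t)^m\delta_t$ in the unit cube, by Theorem~\ref{leb}(ii). By Fubini's theorem and Markov's inequality, the $x$ in the unit cube with $\lambda(Y_q\cap B(x,3\rho_t))\ge V_t$ have measure
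\[
\ll\psi(t)^m\delta_t\rho_t^{mn}/V_t\ll t^m\rho_t^m\delta_t/\eps_t.
\]
By \eqref{eq:T}, the sum over all $q$ with $\|q\|\in T$ converges. Another application of the Borel--Cantelli lemma proves the claim.

Let $\nu_B$ be normalised Lebesgue measure on $K\cap S_v\cap B$. We have $\lambda(S_v\cap B_r)\ll r^{m(n-1)}\min\{r,r_t\}^m$. The monotonicity assumptions on $f_0$ give $\min\{r/r_t,1\}^m\le f_0(r)/f_0(r_t)$. Since $\eps_tf_0(r_t)\ge\rho_t^m$, we obtain $\nu_B(B_r)\ll f(r)\rho_t^{-mn}$.\qed

\subsection{Proof of Lemma~\ref{step}}
Let $D$ bound the density of $\mu$, and let $\rho>0$ be small. By Vitali's theorem, finitely many disjoint balls $B\subseteq O$ from Lemma~\ref{local}, of radii at most $\rho$, cover all but $\xi/2$ of the mass of $\mu$. Put $\nu=\sum_B\mu(B)\nu_B$.

If $\rho<r\le r_0$, then
\[
\nu(B_r)\le\mu(B_{r+2\rho})\le\mu(B_r)+O(D\rho r^{mn-1})\le(M+\xi/2)f(r),
\]
provided $\rho$ is small, because $r^{mn}=o(f(r))$ as $r\to0$. If $r\le\rho$, the balls $B$ of radius at most $r$ contribute $O(Dr^{mn})$ to $\nu(B_r)$. Only $O(1)$ of the larger balls meet $B_r$, and each contributes $O(Df(r))$. So $\nu(B_r)\ll Df(r)$. Finally $\nu$ has bounded density, so there is $\rho'>0$ with $\nu(B_r)\le\xi f(r)/2$ for $r<\rho'$.

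Thus $\nu(B_r)\le(M+\xi/2)f(r)$ except for $r\in[\rho',\rho]$. Construct $J$ such measures with pairwise disjoint intervals $[\rho',\rho]$. Their average gives $B_r$ mass at most $(M+\xi/2+O(D/J))f(r)$. Take $J$ large, and restrict the average to a compact subset of $K\cap O\cap G_j$ that carries all but $\xi/2$ of its mass.\qed

\subsection{Conclusion}
Let $O_0$ be the open unit cube and $\mu_0=\lambda|_{K\cap O_0}$. Then $\mu_0(B_r)\le Mf(r)$ for $r\le r_0$, where $M\to0$ as $r_0\to0$. Apply Lemma~\ref{step} repeatedly, with rapidly decreasing $\xi$. This gives measures $\mu_j$, and open neighbourhoods $O_j$ of their supports with $\overline{O_j}\subseteq O_{j-1}\cap G_j$. A weak limit is supported on the set in \eqref{eq:inside} and has mass at least $\lambda(K\cap O_0)/2$. It gives open balls of radius $r\le r_0$ mass at most $2Mf(r)$. Hence $\cH^f(Exact(\Phi))\gg\lambda(K\cap O_0)/M$, and we let $r_0\to0$.

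There is always an $f_0$ for which the series diverges: take it concave and piecewise linear, with $f_0(r_{t_i})=1/i$ along a sufficiently sparse sequence $t_i$. This gives $\cH^{m(n-1)}(Exact(\Phi))=\infty$. Let $K^*$ be the support of $\lambda|_K$. By Lemma~\ref{local}, each $G_j\cap K^*$ is open and dense in $K^*$. By Baire's theorem, any countable cover of $K^*\cap\bigcap G_j$ by closed sets has a member containing a nonempty open subset of $K^*$. That member has positive measure, so the packing dimension is $mn$.\qed

\section{Proof of Theorem~\ref{thm3}}

\subsection{Regular vectors}
Besides $g_X$ we use the flow of shape $(d-1,1)$,
\[
a_X=\diag(X^{1/(d-1)}I_{d-1},X^{-1}).
\]
For $x\in\R^{d-1}$, the symbol $u_x$ denotes the unipotent matrix of this shape. Let
\[
\cC=\{w\in\R^d:\ w_d>0,\ \|\bar w\|\le2\eps_0\},\qquad \bar w=(w_1,\dots,w_{d-1})/w_d .
\]

\begin{definition}
A primitive vector $w\in\cC\cap\Z^d$ is \emph{$\kappa$-regular} if $a_Zu_{-\bar w}\Z^d\in\cK(\kappa)$ for $1\le Z\le w_d$.
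\end{definition}

At the cost of a constant factor in $\kappa$, we may replace $u_{-\bar w}$ by any bounded $h\in G$ with $hw\in\R e_d$. Indeed $hu_{\bar w}$ is then lower block triangular for the shape $(d-1,1)$.

The theorem rests on two lemmas. The first lets us prescribe heights, and is proved in \S\ref{circle}. The second produces an excursion of exactly prescribed depth.

\begin{lemma}\label{heights}
There is $\kappa_0=\kappa_0(d)>0$ such that for every $\delta\in(0,1)$ there is $c>0$ with the following property. For every large $Q$ there is $X\in[Q^{1-\delta},Q]$ such that, if $S\subseteq[Q,2Q]\cap\Z$ and $|S|\ge Q^{1-c}$, then all but at most $X^{d-c}$ of the primitive vectors $z$ with $\|z-Xe_d\|\le\eps_0X$ satisfy
\[
\langle z,w\rangle\in S\qquad\text{for some $\kappa_0$-regular } w.
\]
\end{lemma}

\begin{lemma}\label{excursion}
For every $\kappa>0$ there is $\kappa'>0$ with the following property. Let $N,D\ge1$, and put $Z_1=ND$ and $Z_2=ND^{d/n}$. Let $\Lambda$ contain $Ne_d$ as a primitive vector, and assume $a_Z\Lambda\in\cK(\kappa)$ for $1\le Z\le N$. Then there is $B\in\R^{m\times n}$ with $\|B\|\le3$ such that
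\begin{itemize}
\item the last column of $B$ has norm exactly $Z_1^{-d/m}$,
\item $\|g_Zu_By\|\ge\kappa'$ for all $y\in\Lambda\setminus\R e_d$ and $1\le Z\le Z_2$,
\item $g_{Z_2}u_B\Lambda\in\cK(\kappa')$.
\end{itemize}
\end{lemma}

\subsection{Proof of Lemma~\ref{excursion}}
Constants here depend on $\kappa$. Put $\tilde a_Z=\diag(Z^{n/m},Z^{-n/(m(d-1))}I_{d-1})$ and write
\[
g_Z=a_Zb_Z=\tilde a_Z\tilde b_Z.
\]
Then $b_Z$ lies in the upper left copy of $\SL_{d-1}(\R)$, which commutes with $a_Z$. Its unstable horospherical subgroup there consists of the $u_B$ with last column of $B$ zero. Similarly $\tilde b_Z$ lies in the lower right copy, which commutes with $\tilde a_Z$, and the corresponding $B$ are those with first row zero. Call these matrices $B$ admissible for $b$ and for $\tilde b$ respectively.

\smallskip\noindent\emph{Claim.} Given a compact set $\Omega$, there is $Z_*\ge2$ with the following property. For every sequence $\Lambda_j\in\Omega$ there is an admissible $B$ with $\|B\|\le1$ such that the lattices $b_{Z_*^j}u_B\Lambda_j$, $j\ge0$, are bounded in terms of $\Omega$. The same holds for $\tilde b$.

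\smallskip
If $n=1$ then $b_Z=I$, and if $m=1$ then $\tilde b_Z=I$. In these cases take $B=0$. Otherwise we use the height function of Benoist and Quint~\cite{bq}, in the form of Shi~\cite[Lemma~4.1]{shi}. For large $Z_*$ there are $C>0$ and a lower semicontinuous $\alpha:G/\Gamma\to[0,\infty]$, with compact sublevel sets and bounded on $\Omega$, such that
\[
\E_B\,\alpha(b_{Z_*}u_B\Lambda')\le\tfrac14\alpha(\Lambda')+C\qquad\text{for all }\Lambda'.
\]
Here $B$ is uniform among the admissible matrices of norm at most $1/2$. (Only finiteness on $\Omega$ is recorded in~\cite{shi}. The function is bounded there once its threshold parameter is small compared with the covolumes of the sublattices of the lattices in $\Omega$, see also~\cite[Theorem~6.1]{pss}.)

We follow all the $\Lambda_j$ at once, a device reminiscent of~\cite{bny}. Put $h_0=I$, $h_{i+1}=b_{Z_*}u_{B_i}h_i$, and
\[
\Xi_i=\sum_{j\ge i}2^{i-j}\alpha(h_i\Lambda_j).
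\]
Then $\Xi_0\ll1$, and the mean of $\Xi_{i+1}$ over $B_i$ is at most $\Xi_i/2+2C$. So the $B_i$ can be chosen successively such that $\alpha(h_i\Lambda_i)\le\Xi_i\ll1$. For $B=\sum_iZ_*^{-id/m}B_i$, the matrix $b_{Z_*^j}u_Bh_j^{-1}$ is bounded. This proves the claim.

We also use the following observation. A lattice containing $e\in\{e_1,e_d\}$ as a primitive vector is bounded if and only if its vectors outside $\R e$ have distance $\gg1$ from $\R e$. One direction is trivial. For the other, apply Dirichlet's Theorem to the $e$-coordinate of a vector close to $\R e$.

\smallskip\noindent\emph{The descent.} Apply the claim to $\Lambda_j=a_{\min\{Z_*^j,N\}}\Lambda$. We get $B'$ with last column zero such that $b_Zu_{B'}a_{\min\{Z,N\}}\Lambda$ is bounded for all $Z\ge1$. So $g_Zu_{B'}\Lambda$ is bounded for $Z\le N$. For $Z\ge N$ it is the image under $a_{Z/N}$ of a bounded lattice containing $e_d$ as a primitive vector. Hence its vectors outside $\R e_d$ have distance $\gg(Z/N)^{1/(d-1)}$ from $\R e_d$.

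\smallskip\noindent\emph{The ascent.} Let $E$ be the $m\times n$ matrix with entry $1$ in position $(1,n)$ and zeros elsewhere. Put
\[
\Lambda'=u_Eg_{Z_1}u_{B'}\Lambda,\qquad l=\begin{pmatrix}I&0\\-E^T&I\end{pmatrix}.
\]
In $l\Lambda'$ the vector $Ne_d$ has become $e_1/D$, and the vectors outside $\R e_1$ have distance $\gg D^{1/(d-1)}$ from $\R e_1$. So $\Lambda''=\tilde a_{D^{m/n}}l\Lambda'$ is bounded and contains $e_1$ as a primitive vector. The claim, applied to the constant sequence $\Lambda''$, gives $B''$ with first row zero and $\|B''\|\le1$ such that $\tilde b_Zu_{B''}\Lambda''$ is bounded for $Z\ge1$. Now
\[
g_Zu_{B''}l\Lambda'=\tilde a_{Z/D^{m/n}}\,\tilde b_Zu_{B''}\Lambda''.
\]
For $1\le Z\le D^{m/n}$, the vectors of this lattice outside $\R e_1$ have norm $\gg1$, and for $Z=D^{m/n}$ the lattice is bounded. As $E^TB''=0$, we have
\[
u_{B''}l=\begin{pmatrix}I-B''E^T&0\\-E^T&I\end{pmatrix}u_{B''}.
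\]
The first factor on the right is bounded and lower block triangular. So the same conclusions hold for the corresponding vectors of $g_Zu_{B''}\Lambda'$.

Take $B=B'+Z_1^{-d/m}(E+B'')$. Its last column has norm $Z_1^{-d/m}$. For $Z\le Z_1$ the matrices $g_Zu_B$ and $g_Zu_{B'}$ differ by a bounded left factor. Moreover $g_{ZZ_1}u_B\Lambda=g_Zu_{B''}\Lambda'$ and $Z_2=Z_1D^{m/n}$. This proves the lemma.\qed

\subsection{Construction of a tree}
Fix a small $\eps>0$. Take $c$ from Lemma~\ref{heights} with $\delta=\eps$. We may assume $c\le\eps$. There are arbitrarily large $Q$ for which
\[
S=\{t\in[Q,2Q]\cap\Z:\ \Psi(t)\ge t^{-n/m-c}\}
\]
has at least $Q^{1-c}$ elements. Otherwise the part over $[Q,2Q]$ of the series defining $\eta(\Psi)$ would be $\ll Q^{d(1-s/m)}(Q^{-c}+Q^{-sc})$, and we would get $\eta(\Psi)<m$.

A \emph{node} is a pair $(A_0,X_0)$ with $g_{X_0}u_{A_0}\Z^d\in\cK(\kappa_1)$, where $\kappa_1=\kappa_1(m,n)\le1$ is fixed below. The root is $(0,1)$. Given a node, we construct its children from a very large $Q$ as above and the associated $X$.

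Apply Lemma~\ref{piece} to $g_{X_0}u_{A_0}\Z^d$, with $X/X_0$ in place of $X$ and $c/2$ in place of $\eps$. This gives a random matrix $A=A_0+X_0^{-d/m}B$ such that $g_Zu_A\Z^d$ is bounded in terms of $\eps$ for $X_0\le Z\le X$, and
\[
h=g_Xu_A\gamma\in\cO\qquad\text{for some }\gamma\in\Gamma.
\]
The last row $z$ of $\gamma$ is $X$ times the last row of $h$. So $z$ is primitive and $\|z-Xe_d\|\le\eps_0X$.

The set of $A$ that lead to a given $z$ has Lebesgue measure $O(X^{-d})$. To see this, note that there are $O(X^{d(n-1)})$ possibilities for the last $n$ rows of $\gamma$. If $(A,\gamma,h)$ and $(\tilde A,\tilde\gamma,\tilde h)$ share these rows, then for some integer matrices $M,P$,
\[
\tilde\gamma\gamma^{-1}=\begin{pmatrix}M&P\\0&I\end{pmatrix},\qquad \tilde hh^{-1}=\begin{pmatrix}M&X^{d/m}(\tilde A+P-MA)\\0&I\end{pmatrix}.
\]
As $\tilde hh^{-1}$ is close to $I$ and $\|\tilde A-A\|\le2\eps_0$, we get $M=I$, $P=0$ and $\|\tilde A-A\|\ll X^{-d/m}$. So each possibility accounts for measure $O(X^{-dn})$.

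By Lemma~\ref{piece}(ii), the probability that $z$ is exceptional in Lemma~\ref{heights} is therefore $\ll_{X_0,\eps}X^{-c/2}$. This is less than $1/2$ for large $Q$. Let $\mu_{A_0,X_0}$ be the law of $A$ conditioned on $z$ not being exceptional. Then
\begin{equation}\label{eq:frost}
\mu_{A_0,X_0}(B_\rho)\ll_\eps\min\{1,(\rho X_0^{d/m})^{mn-\eps}\}
\end{equation}
for every ball $B_\rho$ of radius $\rho$. Take a grid of cubes of side $X^{-d/m}$. In each cube of positive mass choose one matrix $A$ as above with non-exceptional $z$. We attach one child to it.

Let $w$ be $\kappa_0$-regular with $t=\langle z,w\rangle\in S$. Put $v=(p,q)=\gamma w$, a primitive vector, and $N=t/X\ge1$. Since $h\in\cO$ and $w\in\cC$,
\[
hw=\big(X^{n/m}(Aq+p),\,q/X\big)=N(x,y,1),\qquad x\in\R^m,\ y\in\R^{n-1},\ \|x\|,\|y\|\le1.
\]
In particular $v$ has height exactly $t$, and $N\asymp w_d$. Let $k'\in\SL_n(\R)$ be a bounded matrix with $k'(y,1)=(0,1)$, and put $k=\diag(I_m,k')$. Let $B_0$ have last column $-x$ and all other columns zero. Then $h'=u_{B_0}kh$ is bounded and $h'w=Ne_d$. As $w$ is regular, Lemma~\ref{excursion} applies to $\Lambda=h'\Z^d$ with $\kappa$ depending only on $m,n$. Use it with
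\[
D=(t^{n/m}\Psi(t))^{-m/d}\ge1,
\]
and call the resulting matrix $B_1$. Put $A'=A+X^{-d/m}(B_1+B_0)k'$ and $X'=XZ_2$. Then
\[
g_{XZ}u_{A'}\gamma=k^{-1}g_Zu_{B_1}h'\qquad\text{for all }Z.
\]
Therefore $(A',X')$ is a node if $\kappa_1$ is small enough, and this is the child. Applying the last identity to $w$, and inserting the value of $D$, we find
\begin{equation}\label{eq:child}
\|A'q+p\|=X^{-n/m}N(ND)^{-d/m}=\Psi(t),\qquad X'=tD^{d/n}=\Psi(t)^{-m/n}.
\end{equation}
Since $t\in S$, we have $X\le X'\le X^{1+C\eps}$ with $C=C(m,n)$. Also $\|A'-A\|\ll X^{-d/m}$, and so
\begin{equation}\label{eq:long}
\|g_Zu_{A'}v'\|\gg_\eps1\qquad\text{for all } v'\in\Z^d\setminus\Z v\text{ and } X_0\le Z\le X'.
\end{equation}
For large $Q$, the closed ball $B(A',X'^{-d/m})$ lies in $B(A_0,X_0^{-d/m})$.

\subsection{Conclusion}
Each generation is finite. So we can use the same $Q=Q_j$ and $X=X_j$ for all nodes of generation $j$, and we let $Q_j$ grow very fast. Every branch converges to a matrix $A_\infty$ lying in the balls of all its nodes.

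By \eqref{eq:child}, at each node other than the root,
\[
\big|\,\|A_\infty q+p\|-\Psi(t)\big|\le n\,t\,X'^{-d/m}=n\,t\,\Psi(t)^{1+m/n}.
\]
This is the first property in the theorem. For $Z\le X'$, the matrices $g_Zu_{A_\infty}$ and $g_Zu_{A'}$ differ by a bounded left factor. By \eqref{eq:long} there is thus $\kappa_2=\kappa_2(\eps)\in(0,1)$ such that $\|g_Zu_{A_\infty}v'\|\ge\kappa_2$ for all $Z\ge1$, whenever $v'=(p',q')$ is not a multiple of a vector $v$ on the branch. Taking $Z=2\|q'\|/\kappa_2$ gives the second property.

Give the root weight $1$. Give each child the weight of its parent times the $\mu_{A_0,X_0}$-mass of its grid cube. Let $\nu$ be the resulting law of $A_\infty$, and put $\rho_j=X_j^{-d/m}$. Nodes of generation $j$, and all their descendants, lie within $O(\rho_j)$ of their grid cubes. By \eqref{eq:frost}, the nodes of generation $j$ in a ball of radius $O(\rho_j)$ have total weight $\ll\rho_j^{mn-2\eps}$, if $Q_j$ is large in terms of $Q_{j-1}$. For $\rho_{j+1}\le\rho\le\rho_j$, a second use of \eqref{eq:frost} gives
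\[
\nu(B_\rho)\ll\rho_j^{mn-2\eps}\min\big\{1,(\rho/\rho_j^{1+C\eps})^{mn-\eps}\big\}\le\rho^s,\qquad s=\frac{mn-2\eps}{1+C\eps}.
\]
So the limit set has Hausdorff dimension at least $s$, which tends to $mn$ as $\eps\to0$.\qed

\section{Proof of Lemma~\ref{heights}}\label{circle}

In this section constants depend only on $d$, and $Q$ is large in terms of $d$ and $\delta$. We write $e(x)=e^{2\pi ix}$.

\subsection{Construction of a random regular vector}
Call $\gamma\in\Gamma$ a \emph{$Y$-block} if it comes with a decomposition $\gamma=h_1a_Y^{-1}h_2$, where $h_1,h_2\in\cO$ and $a_Zh_1^{-1}\Z^d$ is bounded for $1\le Z\le Y$. Then
\begin{equation}\label{eq:rank}
\gamma=Yxy^T+O(1),\qquad x=h_1e_d\in\cC,\quad y=h_2^Te_d\in\cC.
\end{equation}
The transpose is again a $Y$-block, since $a_Zh_2^{-T}\Z^d$ is dual to $a_Z^{-1}h_2\Z^d=a_{Y/Z}h_1^{-1}\Z^d$. For large $Y$, blocks map $\cC$ into itself, and $(\gamma w)_d\asymp Yw_d$ for $w\in\cC$.

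If $w$ is $\kappa$-regular, then $\gamma w$ is $\kappa'$-regular, with $\kappa'$ depending only on $\kappa$. Indeed, $a_Y^{-1}h_2w$ is proportional to $(\zeta,1)$ with $\|\zeta\|\ll Y^{-d/(d-1)}$. So $h=u_{-\zeta}h_1^{-1}$ maps $\gamma w$ into $\R e_d$. For $Z\le Y$, the matrices $a_Zh$ and $a_Zh_1^{-1}$ differ by a bounded left factor. For $Z=YZ'$ we have $a_Zh\Z^d=a_{Z'}h'\Z^d$, where $h'=a_Yh\gamma=u_{-Y^{d/(d-1)}\zeta}h_2$ is bounded and maps $w$ into $\R e_d$. This lattice is bounded for $1\le Z'\ll w_d$.

Apply Lemma~\ref{piece} in the shape $(d-1,1)$, with $\Lambda=\Z^d$, $\eps=1/10$ and $X=Y$. If $B$ has law $\mu$, then $\gamma(B)$ is a $Y$-block with $h_1=u_{-B}$, so $x=(-B,1)$. We call it a random $Y$-block. Put
\[
k=8(d+7),\qquad Y=Q^{\delta/(100k)},\qquad R=Y^{\min\{c_1,\,1/(d+12)\}},\qquad N=Y^{3k+2}R^{1/3}.
\]
Let $\beta$ be a fixed $Y$-block. Let $\gamma_0$ and $\gamma_i,\gamma_i'$ ($1\le i\le k$) be random $Y$-blocks and $\gamma_*$ a random $R^{1/3}$-block, all independent. Define
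\[
\Theta=\gamma_0\,\beta\,(\gamma_1'^T\gamma_1)\,\beta\cdots\beta\,(\gamma_k'^T\gamma_k)\,\beta\,\gamma_*,\qquad w=\Theta w_0,\qquad X=\frac{Q}{WN},
\]
with a constant $W$ and a random vector $w_0$ described next.

Fix for now a primitive $z$ with $\|z-Xe_d\|\le\eps_0X$ and an integer $t\in[Q,2Q]$. Put
\[
\ell=\log\frac{\langle z,w\rangle}{t},\qquad \ell'=\log\frac{W\langle z,\Theta e_d\rangle}{t}.
\]
By \eqref{eq:rank} we have $|\ell'|\le C_1$, with $C_1$ independent of $W$. Let $P_r$ be the set of primitive vectors modulo $r$, with its uniform probability measure. Let $r_0$ be large and $\eps_1$ small, both to be fixed in \S\ref{major} in terms of $d$. Choose $s$ uniformly in $[-C_1-1,C_1+1]$ and $b_0$ uniformly in $P_{r_0!}$, independently of each other and of $\Theta$. Let $w_0=w_0(s,b_0)$ be a primitive vector with
\[
w_0\equiv b_0\pmod{r_0!},\qquad \|w_0-We^se_d\|\le\eps_1We^s.
\]
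Such a vector exists, by M\"obius inversion, if $W$ is large in terms of $r_0$ and $\eps_1$. Since $\Theta^Tz\in\cC$,
\begin{equation}\label{eq:ell}
\ell=\ell'+s+O(\eps_1).
\end{equation}
Once $W$ is fixed, $w_0$ takes boundedly many values. So $w$ is always $\kappa_0$-regular for some $\kappa_0=\kappa_0(d)$, and $\|w\|\asymp N$. Moreover $Q^{1-\delta}\le X\le Q$ and $N^{10}\le X$.

\subsection{A Fourier estimate}
Call a function on $P_r$ \emph{new} if it is orthogonal to all functions pulled back from $P_{r'}$ for proper divisors $r'$ of $r$. By the Chinese Remainder Theorem, $L^2(P_r)$ is the orthogonal sum of the new functions on $P_{r'}$ over all $r'\mid r$. Let $F_{r,\xi}$ be the new part of the function
\[
b\mapsto|P_r|\,\E\big[e^{i\xi\ell}\,1_{w\equiv b\ (\mathrm{mod}\ r)}\big].
\]

\begin{lemma}\label{fourier}
For $r\le R$ and $|\xi|\le R^2$ we have $\|F_{r,\xi}\|_\infty\ll r^{-5}(1+|\xi|)^{-2}$. In the same range $|\E e^{i\xi\ell'}|\ll(1+|\xi|)^{-2}$. The constants do not depend on $r_0,\eps_1,W$.
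\end{lemma}

\begin{proof}
Let $\pi$ be an irreducible constituent of the new functions on $P_r$. The kernel of $\Gamma_r\to\Gamma_{r'}$ is transitive on the fibres of $P_r\to P_{r'}$. So $\pi$ does not factor through $\Gamma_{r'}$ for any proper divisor $r'$. The kernel of $\Gamma_{p^a}\to\Gamma_{p^{a-1}}$ is normally generated by $I+p^{a-1}E_{12}$, where $E_{12}$ is the matrix unit. Hence $\pi(I+E_{12})$ has an eigenvalue $\zeta$ of order exactly $r$. Conjugation by diagonal matrices shows that $\zeta^{j^2}$ is an eigenvalue for every unit $j$ modulo $r$. Thus $\dim\pi\gg r^{1/2}$.

Condition on $\gamma_0$, $\gamma_*$ and $w_0$. A point mass on $P_r$ has density of $L^2$-norm $|P_r|^{1/2}$, and $\|\cdot\|_\infty\le|P_r|^{1/2}\|\cdot\|_2$. So it suffices to bound the operator norm as follows:
\begin{equation}\label{eq:op}
\big\|\E[e^{i\xi\ell}\pi(\Theta)]\big\|\ll r^{-d-5}(1+|\xi|)^{-2}.
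\end{equation}
We use only that $w_0\in\cC$, so the case $r=1$, $w_0=We_d$ gives the claim on $\ell'$.

Write $x_i,y_i$, $x_i',y_i'$ and $x_\beta,y_\beta$ for the vectors in \eqref{eq:rank} that belong to $\gamma_i$, $\gamma_i'$ and $\beta$. Their inner products are all $\asymp1$, so
\[
\ell=\mathrm{const}+\sum_{i=1}^k\ell_i+O(1/Y),\qquad \ell_i=\log\big(\langle y_\beta,y_i'\rangle\langle x_i',x_i\rangle\langle y_i,x_\beta\rangle\big).
\]
By independence, the left side of \eqref{eq:op} is at most $\|T\|^k+O(|\xi|/Y)$, where
\[
T=\E\big[e^{i\xi\ell_1}\pi(\gamma_1'^T)\pi(\gamma_1)\big].
\]
The error term is acceptable because $R^{d+12}\le Y$. By the choice of $k$, it remains to show $\|T\|\ll r^{-1/8}$ and $\|T\|\ll|\xi|^{-1/8}$.

For the first bound we exploit the large dimension of $\pi$, as in~\cite{sx}. For unit vectors $f,f'$, Lemma~\ref{piece}(iii) and Schur orthogonality give
\[
\E|\langle\pi(\gamma_1)f,f'\rangle|^2\ll r^{1/10}/\dim\pi\ll r^{-2/5}.
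\]
Conditioning on $\gamma_1'$, we get $\|T\|\ll r^{-1/5}$.

For the second bound let $|\xi|\ge1$. For a unit vector $f$ we have
\[
\|Tf\|^2\le\int\|V(B')\|^2\,d\mu(B'),\qquad V(B')=\int(1+\langle B',B\rangle)^{i\xi}f(B)\,d\mu(B),
\]
with certain unit vectors $f(B)$. The function $V$ is bounded by $1$ and $O(|\xi|)$-Lipschitz. Dividing $\cI$ into cubes of side $\asymp|\xi|^{-2}$ and using Lemma~\ref{piece}(ii), we obtain
\[
\|Tf\|^2\ll|\xi|^{-1}+|\xi|^{1/5}\int_\cI\|V(B')\|^2\,dB'.
\]
Expanding the square leads to the phase $\log(1+\langle B',B_1\rangle)-\log(1+\langle B',B_2\rangle)$. Take a coordinate in which $B_1-B_2$ is largest. The first derivative of the phase in that coordinate of $B'$ has size $\asymp\|B_1-B_2\|$, and the second is $O(\|B_1-B_2\|)$. Integration by parts and Lemma~\ref{piece}(ii) give
\[
\int_\cI\|V\|^2\,dB'\ll\iint\min\Big\{1,\frac1{|\xi|\,\|B_1-B_2\|}\Big\}\,d\mu\,d\mu\ll|\xi|^{-9/20},
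\]
on splitting at $\|B_1-B_2\|=|\xi|^{-1/2}$. Hence $\|Tf\|^2\ll|\xi|^{-1/4}$.
\end{proof}

\subsection{Major arcs}\label{major}
Fix a smooth even $\vartheta$ with $1_{[-1,1]}\le\vartheta\le1_{[-2,2]}$. Define the periodic function
\[
\mathfrak M(\alpha)=\sum_{r\le R}\ \sum_{a\in\Z,\ (a,r)=1}\vartheta\Big(\frac QR\Big(\alpha-\frac ar\Big)\Big).
\]
The summands have disjoint supports. We show that, uniformly in $z$ and $t$,
\begin{equation}\label{eq:major}
J:=Q\int_0^1\mathfrak M(\alpha)\,\E\,e\big(\alpha(\langle z,w\rangle-t)\big)\,d\alpha\gg\frac1{\log Q}.
\end{equation}
Let $\mathsf c_r$ be the Ramanujan sum. Then
\[
J=\sum_{r\le R}\E\big[\chi(\ell)\,\mathsf c_r(\langle z,w\rangle-t)\big],\qquad \chi(x)=R\,\widehat\vartheta\Big(\frac{Rt}{Q}(e^x-1)\Big)\chi_0(x),
\]
where $\chi_0$ is a fixed smooth cutoff equal to $1$ for $|x|\le2C_1+2$. The function $\chi$ is real. As $Q\to\infty$, we have $\int\chi=Q/t+o(1)$ and $\int_{|x|>1}|\chi|=o(1)$. Also $\|\chi^{(j)}\|_1\ll_jR^j$. So $\chi(x)=\int\tilde\chi(\xi)e^{i\xi x}\,d\xi$ with $\tilde\chi(\xi)\ll_j(1+|\xi|/R)^{-j}$ for every $j$.

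Put $F_r=\int\tilde\chi(\xi)F_{r,\xi}\,d\xi$. We use Lemma~\ref{fourier} for $|\xi|\le R^2$, and the trivial bound $\|F_{r,\xi}\|_\infty\le r^d$ otherwise. This gives
\begin{equation}\label{eq:Fr}
\|F_r\|_\infty\ll r^{-5},\qquad r\le R.
\end{equation}
It also shows that the range $|\xi|>\xi_0$ contributes $O(r^{-5}/\xi_0)$, for any fixed $\xi_0\ge1$.

For $r\le r_0$ and $|\xi|\le\xi_0$, replace $\ell$ by $\ell'+s$ using \eqref{eq:ell}. Given $\Theta$ and $s$, the vector $w$ is uniformly distributed in $P_r$. Hence $F_{r,\xi}=O(r_0^d\xi_0\eps_1)$ for $2\le r\le r_0$, and $F_{1,\xi}=\E e^{i\xi(\ell'+s)}+O(\xi_0\eps_1)$. Together with the bound for $\E e^{i\xi\ell'}$ in Lemma~\ref{fourier}, this yields
\[
\big|F_1-\E\chi(\ell'+s)\big|+\sum_{2\le r\le R}\|F_r\|_\infty\ll r_0^{-4}+\xi_0^{-1}+r_0^{d+1}\xi_0^2\eps_1.
\]
On the other hand, averaging over $s$ gives $\E\chi(\ell'+s)=(Q/t+o(1))/(2C_1+2)$. Now fix $r_0$ and $\xi_0$ large, then $\eps_1$ small, and then $W$, all in terms of $d$. With $M=\lfloor R\rfloor!$, we obtain
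\[
F:=\sum_{r\le R}F_r\gg1\qquad\text{at every point of }P_M.
\]

For $r\mid M$ let $J_r=\int_{P_M}F(b)\,\mathsf c_r(\langle z,b\rangle-t)\,db$. By orthogonality, $J=\sum_{r\le R}J_r$. We have $\sum_{r\mid M}\mathsf c_r(j)=M1_{M\mid j}$. Since $z$ is primitive, $\langle z,b\rangle$ is distributed like the first coordinate $b_1$. Hence
\[
\sum_{r\mid M}J_r\gg M\,\mathbb P(b_1\equiv t\bmod M)\ge\prod_{p\mid t}(1-p^{-1})\gg\frac1{\log Q}.
\]
It remains to remove the terms with $r>R$. For the contribution of $F_{r'}$, write $r=r_1r_2$, where $r_1$ is composed of primes dividing $r'$ and $(r_2,r')=1$. The integral factors accordingly. The first factor vanishes unless $r_1\mid r'$, and is at most $r'\|F_{r'}\|_\infty$ in absolute value. The second vanishes unless $r_2$ is squarefree. In that case its absolute value is
\[
\prod_{p\mid r_2}\frac{|\mathsf c_p(t)|}{p^d-1}\ll\frac{\gcd(r_2,t)}{r_2^2}.
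\]
The sum of this over $r_2>R/r'$ is $O(\mathsf d(t)r'/R)$, where $\mathsf d$ is the divisor function. By \eqref{eq:Fr}, the terms with $r>R$ contribute
\[
\ll\frac{\mathsf d(t)}{R}\sum_{r'}\mathsf d(r')r'^{-3}\ll\frac{Q^{o(1)}}{R}.
\]
As $R$ is a fixed power of $Q$, this proves \eqref{eq:major}.

\subsection{Minor arcs}
Let $\mathfrak m$ be the set of $\alpha\in[0,1)$ at distance more than $R/Q$ from all fractions with denominator at most $R$. Outside $\mathfrak m$ we have $\mathfrak M=1$. Let $\nu$ be the image of $\mathbb P\times\lambda|_{\mathfrak m}$ in $\R^d/\Z^d$ under $(w,\alpha)\mapsto\alpha w$. We claim that every ball $\mathcal B$ of radius $1/X$ satisfies
\begin{equation}\label{eq:minor}
\nu(\mathcal B)\ll Q^{-1}R^{-1/4}.
\end{equation}

First fix $w$. If $\alpha w,\alpha'w\in\mathcal B$, then $(\alpha-\alpha')w=y+O(1/X)$ with $y\in\Z^d$. So $\|y\wedge w\|\ll N/X$, which forces $y\in\Z w$. Hence the $\alpha$ with $\alpha w\in\mathcal B$ have measure $\ll1/(XN)\ll1/Q$.

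It remains to show that the set $\mathcal V$ of $w$ with $\alpha w\in\mathcal B$ for some $\alpha\in\mathfrak m$ has probability $O(R^{-1/4})$. Fix a possible value $w'\in\mathcal V$ and a corresponding $\alpha'\in\mathfrak m$. Let $C$ be a large constant. By \eqref{eq:rank} we have $\bar w=-B+O(1/Y)$, where $B$ is the parameter of $\gamma_0$. So by Lemma~\ref{piece}(ii), the event $\|w\wedge w'\|\le CN^2/R$ has probability $O(R^{-9/10})$.

Let $w\in\mathcal V$ lie outside this event. Then $\alpha'w'-\alpha w=y+O(1/X)$ with $y\in\Z^d$, and so
\[
\alpha'\,w'\wedge w=y\wedge w+O(N/X).
\]
Write $w'\wedge w=g\,\varpi$, with $g\in\N$ and $\varpi$ a primitive integer bivector. Since $\|\varpi\|N/X\ll N^3/X$ is small, $y\wedge w=j\varpi$ for some integer $j$. For large $C$ we get
\[
\Big|\alpha'-\frac jg\Big|\ll\frac{N}{X\|w\wedge w'\|},\qquad\text{hence}\qquad\Big|\alpha'-\frac jg\Big|\le\frac RQ.
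\]
At most one fraction with denominator $O(N^2)$ is this close to $\alpha'$. So the reduced denominator $r$ of $j/g$ does not depend on $w$. We have $r>R$, because $\alpha'\in\mathfrak m$, and $w\wedge w'\equiv0\pmod r$.

Now condition on everything except $\gamma_*$, and put $w_*=\gamma_*w_0$. The congruence makes $w_*$ a multiple, modulo $r$, of a fixed primitive vector. Two such vectors $w_*$ have a wedge product that is divisible by $r$ and of size $O(R^{2/3})$. So they are proportional, and $\bar w_*$ is determined. But $\bar w_*=-B+O(R^{-1/3})$, where $B$ is the parameter of $\gamma_*$. By Lemma~\ref{piece}(ii) this has probability $O(R^{-3/10})$, and \eqref{eq:minor} follows.

\subsection{Conclusion}
Let $U$ be the set of exceptional vectors $z$. Put $\widehat U(\theta)=\sum_{z\in U}e(\langle z,\theta\rangle)$ and $\widehat S(\alpha)=\sum_{t\in S}e(-t\alpha)$. As $w$ is always $\kappa_0$-regular,
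\[
0=\sum_{z\in U}\mathbb P(\langle z,w\rangle\in S)=\int_0^1\widehat S(\alpha)\,\E\,\widehat U(\alpha w)\,d\alpha.
\]
By \eqref{eq:major}, the part of the integral with weight $\mathfrak M$ is $\gg|U||S|/(Q\log Q)$. By the Cauchy--Schwarz inequality, the part with weight $1-\mathfrak M$ is at most $(|S|\int|\widehat U|^2d\nu)^{1/2}$ in absolute value. Since $U\subseteq[-2X,2X]^d$, the large sieve inequality and \eqref{eq:minor} give
\[
\int|\widehat U|^2\,d\nu\ll X^d|U|\sup_{\mathcal B}\nu(\mathcal B)\ll X^d|U|\,Q^{-1}R^{-1/4}.
\]
Therefore $|U||S|\ll X^dQR^{-1/4}\log^2Q$. Define $c$ by $Q^c=R^{1/10}$. Then $|S|\ge Q^{1-c}$ implies $|U|\le X^{d-c}$ for large $Q$.\qed

\section{Proof of Theorem~\ref{thm1}}

The hypotheses imply that $\Phi$ is bounded and $\eta\le m$.

\subsection{The case $\eta<m$}
Take $s\in(\eta,m)$. The terms of the series defining $\eta$ are bounded, so $\Phi(t)/t\ll t^{-(d-1)/s}$. Hence $\sum t^{n-1+c}\Phi(t)^m<\infty$ for some $c>0$, and Theorem~\ref{thm2} applies. We use it with $f_0(r)=r^s$ for $0<s<m$.

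We have $\Phi(t)/t\le\psi(t)/t$ and $(\psi(t)/t)^s\le\sum_j(\Phi(jt)/(jt))^s$. So the series $\sum\omega(t)(\psi(t)/t)^s$ lies, up to constants, between the two series $\sum t^{d-1}(\Phi(t)/t)^sL(t)^{\pm1}$. As $\Phi(t)/t\ll1/t$, it converges for $s>\eta$ and diverges for $s<\eta$. Together with the last sentence of Theorem~\ref{thm2}, this proves (b). Claim (a) follows from $Exact(\Phi)\subseteq Bad(\Phi)\subseteq W(\Phi)$.

\subsection{The case $\eta=m$}
It suffices to show that the Hausdorff dimension is $mn$. The function $\psi\ge\Phi$ inherits the bound $O(t^{-n/m})$, respectively $o(t^{-n/m})$.

For (a), apply Theorem~\ref{thm3} to $\Psi=c\psi$, with $c\le1/2$ so small that $n\,t\,\Psi(t)^{m/n}\le1/2$ for all $t$. The resulting matrices satisfy
\[
\tfrac c2\psi(t_k)\le\|Aq_k+p_k\|\le\psi(t_k).
\]
All primitive vectors other than the $\pm v_k$ satisfy $\|Aq+p\|\ge\kappa\|q\|^{-n/m}\gg\psi(\|q\|)$. So $A$ lies in $W'(\psi)$, but neither in $\cR$ nor in $W'(\psi/c')$ for large $c'$. By \eqref{eq:prim}, $A\in Bad(\Phi)$.

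For (b), take
\[
\Psi(t)=\frac{\psi(t)}{1+n\,t\,\psi(t)^{m/n}},
\]
reduced at finitely many $t$ so that again $n\,t\,\Psi(t)^{m/n}\le1/2$. As $t\psi(t)^{m/n}\to0$, the ratios $\|Aq_k+p_k\|/\psi(t_k)$ are positive, at most $1$, and tend to $1$. For all other primitive vectors the corresponding ratio is positive and tends to infinity with the height. By \eqref{eq:prim}, $A\in Exact(\Phi)$. In both cases we finish by letting $\eps\to0$.\qed

\end{document}
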